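\documentclass[pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp bounds on anomalous Bloch oscillations in parity-breaking lattices of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the anomalous velocity can move a wave packet in the lowest band of an amplitude-modulated bichromatic lattice of period $a$. For every depth and every adiabatic modulation, the anomalous displacement is smaller than $a/4$ plus an explicit term proportional to the bandwidth. This term is absent for a uniformly filled band. The constant $1/4$ is optimal, and the additional term is necessary, since in shallow lattices a packet narrow in quasimomentum can be displaced by any number of sites. The bound follows from two results that we prove for general one-dimensional periodic potentials, without a tight-binding approximation. The first is a universal inequality between the bandwidth and the variation of the anomalous velocity across the band. The second is a reflection principle that locates the Zak-Berry phase when parity is broken.
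\end{abstract}

\maketitle

\section{Introduction}

A particle in a periodic potential responds to a weak constant force by oscillating \cite{bloch}, a motion that can be followed directly with cold atoms \cite{dahan}. When the lattice is also slowly deformed, the group velocity is supplemented by an anomalous velocity, given by a Berry curvature \cite{niu}. Pettini and Modugno \cite{pm} studied this effect in a lattice of asymmetric double wells with modulated amplitudes. For selected parameters, they found numerically that the corrected semiclassical equations reproduce the Schr\"odinger dynamics. In their simulations the anomalous oscillations span a fraction of a site, dominate only when the band is narrow, and are largest for a relative phase $\theta\approx0.9\pi$ between the two lattices.

Since then, anomalous displacements have been measured with condensates and with light \cite{lu,wimmer}, and the Thouless pump \cite{thouless} has been realized in superlattices \cite{pumps}. Ke \textit{et al.} \cite{ke} showed in the Rice-Mele model that Bloch oscillations average the curvature and make the drift nearly quantized. Semiclassical equations with Berry terms have rigorous derivations, also at higher order \cite{rigorous}. Recent inequalities bound the zone-averaged pumping rate by the quantum metric or by hopping amplitudes \cite{rates}, and the metric of a continuum band in terms of its effective mass \cite{sadri}. To our knowledge, these works give neither the range of the anomalous motion in a continuum lattice nor a general bound on its dependence on quasimomentum.

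Here we obtain both. We show that in any one-dimensional potential the anomalous velocity of the lowest band equals the velocity of the Wannier center, up to an explicit error proportional to the bandwidth [Eq.~(\ref{flat})]. We then show that if a potential lies below its mirror image on half a cell, its Wannier center is in that half [Eq.~(\ref{refl})]. This extends to asymmetric potentials Zak's rule that parity pins the center to a symmetry point \cite{zak}. For the lattice of Ref.~\cite{pm}, the two results give a sharp bound on the anomalous oscillations [Eq.~(\ref{main})] and their trajectory in the deep-lattice limit.

Sections \ref{sec:v} and \ref{sec:zak} contain the two general results. The static bichromatic lattice is treated in Sect.~\ref{sec:model} and its dynamics in Sect.~\ref{sec:bloch}. Section \ref{sec:meas} concerns detection, and Sect.~\ref{sec:concl} summarizes the results and their limits.

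\section{Anomalous velocity}
\label{sec:v}

With $\hbar=2m=1$, the Hamiltonian is
\begin{equation}
H=-\partial_x^2+V(x,t)-Fx ,
\end{equation}
where $V$ is real, continuous and $a$-periodic in $x$, and smooth in $t$. Let $\varepsilon_n(k)$, $n\ge1$, be the eigenvalues of $H_k=(-i\partial_x+k)^2+V$. We write $\varepsilon=\varepsilon_1$ for the lowest band and $u$ for its periodic eigenfunction, normalized to one in a cell. The top of the band is $E=\varepsilon(\pi/a)$ and its width is $\Delta$. In this section the gap $E_g$ above it is assumed open. The normal and anomalous velocities are \cite{niu}
\begin{equation}
v_N=\partial_k\varepsilon,\qquad v_A=-2\im\langle\partial_tu|\partial_ku\rangle .
\end{equation}
The Zak-Berry phase is $2\pi X/a$, where
\begin{equation}
X=\frac{a}{2\pi}\int_{BZ}A_k\,dk,\qquad A_k=i\langle u|\partial_ku\rangle ,
\end{equation}
is the Wannier center, evaluated in a periodic gauge and defined modulo $a$. The zone average of $v_A$ is $\dot X$ \cite{thouless,ksv}.

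We introduce the interband time scale
\begin{equation}
\tau=\sum_{n\ge2}\frac{2}{\varepsilon_n(\pi/a)-E}
\end{equation}
and write $\osc\dot V=\max_x\dot V-\min_x\dot V$. The result of this section is that \textit{for every potential and all $k,k'$,}
\begin{equation}
|v_A(k)-v_A(k')|\le6\,a\,\Delta\,\tau^2\osc\dot V .
\label{flat}
\end{equation}
\textit{In particular, the same bound holds for $|v_A(k)-\dot X|$.}

We need some standard facts on Hill's equation $-\partial_x^2\psi+V\psi=\lambda\psi$ \cite{hill}. On functions, a prime will always denote $\partial_\lambda$, and $\kappa=ka$. Let $S(y,x)$ be the solution that vanishes at $y$ with unit slope, evaluated at $x$. Its zeros in $\lambda$ are the Dirichlet eigenvalues of $[y,x]$, which exceed $E$ if $0<x-y<a$. Let $D(\lambda)$ be half the trace of the one-period transfer matrix. The zeros of $D-\cos\kappa$ are the $\varepsilon_n(k)$, and $D$ decreases from $1$ to $-1$ across the lowest band. The function $p=-D'$ has one zero $\lambda_j$ in the $j$th gap (possibly collapsed to a point) and no others, with $\lambda_1>E$.

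These functions are entire of order $1/2$, so they are products over their zeros. Hence, for $f=S$ or $f=p$ and $\lambda\le E$,
\begin{equation}
0\le(-1)^jf^{(j)}\le(-f'/f)^jf .
\label{cm}
\end{equation}
We set
\begin{equation}
T(\lambda)=-\frac{p'}{p}=\sum_j\frac1{\lambda_j-\lambda},\qquad \nu=\frac Tp .
\end{equation}
Both increase across the band, and $0\le T'\le T^2$. Factoring the zero $\varepsilon(k)$ out of $D-\cos\kappa$ gives $T(\varepsilon(k))=2\sum_{n\ge2}[\varepsilon_n(k)-\varepsilon(k)]^{-1}$. Thus $T\le T(E)=\tau$ on the band.

We first express $v_A$ without a sum over bands. For $z=x-y\in(0,a)$, put $S_1=S(y,x)$ and $S_2=S(x,y+a)$. The resolvent ${\cal G}=(H_k-\lambda)^{-1}$ has the kernel
\begin{equation}
{\cal G}(x,y)=\frac{K(x,y)}{2(D-\cos\kappa)},\quad K=e^{-ikz}(S_2+e^{i\kappa}S_1),
\label{green}
\end{equation}
as follows from periodicity and the unit jump of its derivative at $x=y$. Let $\iint$ denote integration over $x,z\in(0,a)$. We insert Eq.~(\ref{green}) into $\Tr{\cal G}^2=-\partial_\lambda^2\ln(D-\cos\kappa)$ and compare powers of $\cos\kappa$. This gives
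\begin{equation}
\iint(S_1^2+S_2^2)=4U,\qquad\iint S_1S_2=-2p',
\label{traces}
\end{equation}
where $U=p^2+Dp'$.

Let $P=|u\rangle\langle u|$, $Q=1-P$, $R=Q(H_k-\varepsilon)^{-1}Q$ and $\hat v=\partial_kH_k$. Then $Q\partial_ku=-R\hat vu$ and $Q\partial_tu=-R\dot Vu$. We also have $\partial_k{\cal G}=-{\cal G}\hat v{\cal G}$ and ${\cal G}=-P/\zeta+R+\zeta R^2+\dots$, with $\zeta=\lambda-\varepsilon$. Therefore
\begin{align}
v_A&=-2\im\langle u|\dot VR^2\hat v|u\rangle\nonumber\\
&=\im\operatorname{Res}_{\lambda=\varepsilon}\Tr[\dot V(\partial_k{\cal G}){\cal G}].
\end{align}
From
\begin{equation}
\partial_kK=ie^{-ikz}[(a-z)e^{i\kappa}S_1-zS_2]
\label{dK}
\end{equation}
we find that, for real $\lambda$, the imaginary part of the trace is $(N_0+N_1\cos\kappa)/[4(D-\cos\kappa)^2]$, where
\begin{align}
N_0&=\iint\dot V(x)\,[(a-z)S_1^2-zS_2^2],\nonumber\\
N_1&=\iint\dot V(x)\,(a-2z)S_1S_2 .
\end{align}
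The residue at the double pole is
\begin{equation}
v_A=\frac{N_0'+TN_0+D\,(N_1'+TN_1)}{4p^2}\bigg|_{\lambda=\varepsilon(k)} .
\label{closed}
\end{equation}

We now derive two estimates, one suited to narrow bands and one to wide bands. Adding a constant to $\dot V$ does not change $v_A$, so we may assume $|\dot V|\le w\equiv\frac12\osc\dot V$.

By Eq.~(\ref{cm}), the $j$th derivatives of $S_1^2$, $S_2^2$ and $S_1S_2$ all have the sign $(-1)^j$. The integrals of their moduli are therefore obtained by differentiating Eq.~(\ref{traces}). Using $U'=pp'+Dp''$, $U''=p'^2+Dp'''$ and $|D|\le1$, we get for $j=0,1,2$
\begin{align}
|N_0^{(j)}|&\le4aw\,T^jp^2(1+\nu),\nonumber\\
|N_1^{(j)}|&\le2aw\,T^jp^2\nu .
\end{align}
With ${\cal L}N=N''+3TN'+(2T^2+T')N$, the derivative of Eq.~(\ref{closed}) reads
\begin{equation}
4p^2v_A'={\cal L}N_0+D{\cal L}N_1-p(N_1'+TN_1).
\end{equation}
The three terms are bounded by $awT^2p^2$ times $28(1+\nu)$, $14\nu$ and $4$, respectively. This gives the first estimate,
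\begin{equation}
|v_A'|\le aw\tau^2\left(8+\tfrac{21}2\nu\right).
\label{est1}
\end{equation}

For the second, we differentiate $K=2(D-\cos\kappa){\cal G}$ in $k$ and let $\lambda\to\varepsilon$. The result is $Q(\partial_kK)u=-2pR\hat vu=2p\,Q\partial_ku$. By Eqs.~(\ref{dK}) and (\ref{traces}), the Hilbert-Schmidt norm of $\partial_kK$ is at most $2a\sqrt U$. Hence $\|Q\partial_ku\|\le a\sqrt{1+\nu}$. Since $\|Q\partial_tu\|\le w\|R\|\le w\tau/2$, we have
\begin{equation}
|v_A|\le aw\tau\sqrt{1+\nu}.
\label{est2}
\end{equation}

It remains to bound $\nu$. The logarithmic derivative of $1-D$ at $E$ is
\begin{equation}
\frac1\Delta-\sum_{n\ge2}\frac1{\varepsilon_n(0)-E}=\frac{p(E)}2>0 .
\end{equation}
As $\lambda_j\ge\varepsilon_j(0)$, it follows that $\sum_{j\ge2}(\lambda_j-E)^{-1}\le1/\Delta$. The product formula for $p$ then gives $p(E-r)\le p(E)(1+\tau r)e^{r/\Delta}$ for $r\ge0$. The integral of $p$ over the band equals $2$, so $2\le p(E)\Delta(e-1+h)$, where $h=\Delta\tau$. Consequently
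\begin{equation}
\nu\le h+h^2/2 .
\end{equation}
For $h\le1/4$, integration of Eq.~(\ref{est1}) bounds the variation of $v_A$ by $11\,aw\Delta\tau^2$. For $h\ge1/4$, Eq.~(\ref{est2}) bounds it by $2(h^{-2}+h^{-1}+\frac12)^{1/2}aw\Delta\tau^2\le10\,aw\Delta\tau^2$. This proves Eq.~(\ref{flat}).

Since $\max_k|v_N|\ge a\Delta/\pi$, we also obtain
\begin{equation}
|v_A(k)-\dot X|\le6\pi\,(\tau^2\osc\dot V)\max_k|v_N| .
\end{equation}
The quantity in parentheses is small for a slow modulation. An anomalous velocity comparable to the largest normal velocity must then be essentially that of the Wannier center. No such statement holds for general matrix Bloch Hamiltonians, whose bands can be flattened without changing their curvature.

\section{Zak-Berry phase}
\label{sec:zak}

We now locate $X$. Put $\ell=a/2$, and \textit{suppose that $V(x)\le V(-x)$ on $[0,\ell]$, the two sides not being identical. Then the first gap is open and}
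\begin{equation}
0<X<a/2\pmod a .
\label{refl}
\end{equation}
Nothing else is assumed about the shape or the strength of $V$. Reflection comparisons are a known tool for eigenvalues \cite{hkk}. For $X$ they are not sufficient by themselves, because $X$ depends on the phases of the Bloch functions as well as on their densities.

We begin by separating these two contributions. For $0<\kappa<\pi$, the Bloch function $\psi=e^{ikx}u$ carries a positive current and has no zeros. Write $\partial_x\psi/\psi=m=m_1+im_2$. This function is periodic in $x$, and $|\psi|^2m_2$ is independent of $x$. In the gauge $\psi(0)>0$, the phase of $\psi$ is $\Theta(x)=\int_0^xm_2$, with $\Theta(a)=\kappa$.

Define $q=m_1'/m_2-2\Theta'$. The Riccati equation $\partial_xm=V-\lambda-m^2$ and its $\lambda$ derivative give
\begin{equation}
\partial_xq=-\frac1{m_2},\qquad\partial_x\frac{|m'|^2}{m_2^2}=-\frac{2m_1'}{m_2^2}.
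\end{equation}
As $q(a)=q(0)-2\kappa'$, the first identity shows that the normalized density is $\rho=1/(2\kappa'm_2)$. The second shows that $\int_0^am_1'/m_2^2\,dx=0$. Thus
\begin{equation}
\int_0^a\frac{2\Theta'}{m_2}\,dx=\int_0^aq\,\partial_xq\,dx=2\kappa'[\kappa'-q(0)].
\end{equation}
Substituting in $A_k=\int_0^a\rho\,(x-\partial_k\Theta)\,dx$, we find
\begin{equation}
A_k=\int_0^a(x-\ell)\rho\,dx+\ell\,\frac{\partial_\kappa m_1}{m_2}\bigg|_{x=0}.
\label{conn}
\end{equation}
This identity is the continuum counterpart of a formula of Ammari and Thalhammer for Jacobi matrices \cite{ammari}; see also the related analysis of boundary charges in Ref.~\cite{miles}. By time reversal, $X=\pi^{-1}\int_0^\pi A_k\,d\kappa$, provided that $\psi(0)$ does not vanish at the band edges. We will verify this below.

Next we compare the half cells $V_\pm(x)=V(\pm x)$, $0\le x\le\ell$, at an energy $\lambda\le E$. Their Dirichlet Green's functions $G_\pm$ are positive. So are the solutions
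\begin{equation}
f_\pm(x)=J_\pm S_\pm(x,\ell),\qquad g_\pm(x)=J_\pm S_\pm(0,x),
\end{equation}
where $J_\pm=1/S_\pm(0,\ell)$, so that $f_\pm(0)=g_\pm(\ell)=1$. With $\delta=V_--V_+\ge0$, one has $G_+-G_-=G_+\delta G_-$ and $f_+-f_-=G_+\delta f_-$, and likewise for $g$. Moreover,
\[
S_-(x,\ell)-S_+(x,\ell)=\int_x^\ell S_+(x,y)\delta(y)S_-(y,\ell)\,dy .
\]
Hence $J_+>J_-$ and, pointwise,
\begin{equation}
G_+\ge G_-,\quad f_+\ge f_-,\quad g_+\ge g_-,\quad\frac{f_+}{J_+}\le\frac{f_-}{J_-}.
\label{order}
\end{equation}
Setting $b_\pm=-\partial_xf_\pm(0)$, we also have in each half cell
\begin{gather}
G_\pm'=G_\pm^2,\qquad f_\pm'=G_\pm f_\pm,\nonumber\\
b_\pm'=-\|f_\pm\|^2,\qquad(\ln J_\pm)'=\Tr G_\pm .
\label{der}
\end{gather}

For $0\le\kappa\le\pi$ and $0\le x\le\ell$, any Bloch function of the lowest band can be written as
\begin{align}
\psi(x)&=\psi(0)f_+(x)+\psi(\ell)g_+(x),\nonumber\\
\psi(-x)&=\psi(0)f_-(x)+e^{-i\kappa}\psi(\ell)g_-(x).
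\label{halves}
\end{align}
Continuity of its derivative at $0$ and at $\ell$ requires
\begin{align}
2b\,\psi(0)&=(J_++J_-e^{-i\kappa})\psi(\ell),\nonumber\\
2\tilde b\,\psi(\ell)&=(J_++J_-e^{i\kappa})\psi(0),
\label{match}
\end{align}
where $2b=b_++b_-$ and $2\tilde b=\partial_x(g_++g_-)(\ell)$. Since $J_+>J_-$, the vanishing of either $\psi(0)$ or $\psi(\ell)$ would force $\psi\equiv0$. The eigenvalue is therefore simple even at $\kappa=\pi$, and the gap is open. Furthermore $b$ never vanishes. It is positive at $\kappa=0$, where $\psi>0$, so $b>0$ throughout the band.

In the gauge $\psi(0)>0$, the value $\psi(\ell)$ is a positive multiple of $J_++J_-e^{i\kappa}$. It follows that
\begin{equation}
\re\psi(\ell)>0,\qquad\re\psi(\ell)\ge|\re[e^{-i\kappa}\psi(\ell)]| .
\label{nowind}
\end{equation}
Taking squared moduli in Eq.~(\ref{halves}) and using Eq.~(\ref{order}), we obtain $\rho(x)\ge\rho(-x)$ on $[0,\ell]$. The first term of Eq.~(\ref{conn}) is then
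\begin{equation}
-\int_0^\ell(\ell-x)[\rho(x)-\rho(-x)]\,dx\le0 .
\label{first}
\end{equation}

For the second term, let $\beta=(b_--b_+)/2$ and $\sigma=\ln(J_+/J_-)>0$. Equations (\ref{halves}) and (\ref{match}) give
\begin{equation}
m(0)=\beta+b\,\frac{\sinh\sigma+i\sin\kappa}{Z},\quad Z=\cosh\sigma+\cos\kappa .
\end{equation}
We introduce the angle $\vartheta=2\arctan[\tanh(\sigma/2)\tan(\kappa/2)]$. It runs from $0$ to $\pi$ across the band and obeys $Z\,d\vartheta=\sinh\sigma\,d\kappa+\sin\kappa\,d\sigma$. Direct differentiation yields
\begin{equation}
\frac{dm_1}{m_2}=d\vartheta+\cot\kappa\,d\sigma+\frac{Z\,d\beta+\sinh\sigma\,db}{b\sin\kappa}.
\end{equation}
With $d\lambda/d\kappa=\sin\kappa/p$ and Eq.~(\ref{der}), this becomes
\begin{equation}
\frac{\partial_\kappa m_1}{m_2}=\frac{d\vartheta}{d\kappa}+\Phi\cos\kappa-\Psi ,
\label{split}
\end{equation}
where
\begin{align}
\Phi&=\frac1p\left[\Tr(G_+-G_-)+\frac{\|f_+\|^2-\|f_-\|^2}{2b}\right],\\
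\Psi&=\frac{J_+J_-}{2bp}\left[\frac{\|f_-\|^2}{J_-^2}-\frac{\|f_+\|^2}{J_+^2}\right].
\end{align}

The last inequality in Eq.~(\ref{order}) is strict near $x=0$, so $\Psi>0$. The two differences in $\Phi$ are nonnegative by Eq.~(\ref{order}). So are their $\lambda$ derivatives, $\Tr(G_+^2-G_-^2)$ and $2\langle f_+|G_+|f_+\rangle-2\langle f_-|G_-|f_-\rangle$. Both $b$ and $p$ are positive and decreasing. Hence $\Phi$ is nondecreasing in $\kappa$, and pairing $\kappa$ with $\pi-\kappa$ gives $\int_0^\pi\Phi\cos\kappa\,d\kappa\le0$. The integral of Eq.~(\ref{split}) is thus smaller than $\pi$. With Eqs.~(\ref{conn}) and (\ref{first}), this proves $X<\ell$ in the gauge $\psi(0)>0$.

Finally, the potential $V(\ell-x)$ satisfies the same hypothesis as $V$. Applied to it, our inequality reads $\ell-X<\ell$, with $X$ now computed in the gauge $\psi(\ell)>0$. By Eq.~(\ref{nowind}), the phase relating the two gauges does not wind around the zone, so they give the same real number $X$. This completes the proof of Eq.~(\ref{refl}).

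\section{The model}
\label{sec:model}

The lattice of Ref.~\cite{pm}, in recoil units, is
\begin{equation}
V=V_1\cos^2x+V_2\cos^2(2x+\theta),\qquad a=\pi .
\end{equation}
We take $V_1>0$ and allow either sign of $V_2$. Up to a reflection, all parity-breaking phases are covered by $\pi/2<\theta<\pi$. Moving the origin to $3\pi/4-\theta/2$ and dropping a constant, we have
\begin{equation}
V=-\frac{V_1}2\cos2(x-\phi)-\frac{V_2}2\cos4x,
\end{equation}
with $\phi=\theta/2-\pi/4\in(0,\pi/4)$. The secondary lattice cancels in both of the differences
\begin{align}
V(-x)-V(x)&=V_1\sin2\phi\,\sin2x,\nonumber\\
V(-\tfrac\pi4-x)-V(-\tfrac\pi4+x)&=V_1\cos2\phi\,\sin2x,
\label{two}
\end{align}
which are nonnegative on $[0,\pi/2]$. By Eq.~(\ref{refl}), the gap is open and $X$ lies in both $(0,\pi/2)$ and $(-\pi/4,\pi/4)$, modulo $\pi$. Therefore, \textit{at every depth,}
\begin{equation}
0<X<\pi/4=a/4 .
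\label{quarter}
\end{equation}
For the two-band Rice-Mele model \cite{rm}, which describes a deep secondary lattice with a weak primary one, such a confinement can be read off the explicit eigenvectors. Equation (\ref{quarter}) shows that it is exact in the continuum. With $\cos^2(nx+\theta)$ as the secondary lattice, the same argument confines $X$ to an interval of length $a/2n$.

We will also need $X$ in two limits. The first is the deep lattice, $V_i=\Lambda\bar V_i$ with $\Lambda\to\infty$ and $(\bar V_1,\bar V_2)$ in a compact subset of $\bar V_1>0$. By Eq.~(\ref{two}), the absolute minimum $x_*$ of $V$ lies in $[0,\pi/4]$. There the condition $\partial_xV=0$ reads
\begin{equation}
\frac{\sin2\phi}{\sin2x_*}-\frac{\cos2\phi}{\cos2x_*}=\frac{4V_2}{V_1}.
\label{xstar}
\end{equation}
The left side decreases from $+\infty$ to $-\infty$ with nonzero slope. Hence $x_*$ is unique and nondegenerate. As $V_2/V_1$ goes from $-\infty$ through $0$ to $+\infty$, it moves from $\pi/4$ through $\phi$ to $0$.

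For a lattice with one nondegenerate absolute minimum per cell, it is known \cite{simon} that $E-\min V=O(\Lambda^{1/2})$, $E_g\ge c\Lambda^{1/2}$ and $\Delta=O(e^{-c\Lambda^{1/2}})$, for some $c>0$. Together with $\varepsilon_n\ge\min V+(n-1)^2$, these estimates show that $\tau$ stays bounded.

The maximally localized Wannier function has mean position $X$ and mean energy at most $E$. Its variance is the zone average of $\|R\hat vu\|^2$ \cite{wannier}. This is at most $1/E_g$, because $\langle u|\hat vR\hat v|u\rangle=1-\partial_k^2\varepsilon/2$ has zone average one. Taylor's formula now gives
\[
V(X)\le E+\frac{\max|\partial_x^2V|}{2E_g}=\min V+O(\Lambda^{1/2}),
\]
and hence
\begin{equation}
X=x_*+O(\Lambda^{-1/4}).
\label{deep}
\end{equation}
In particular, by continuity, $X$ takes every value in the interval (\ref{quarter}).

The second limit is $V_1\to0$ at fixed $V_2>0$. The lowest Bloch functions of the secondary lattice are $e_k=\sum_nc_n(k)e^{i(k+4n)x}$. All $c_n$ are positive by the Perron-Frobenius theorem, so the Berry connection of $e_k$ vanishes. For $0\le k\le1$, the states $e_k$ and $e_{k-2}$ are the two lowest levels. They are isolated from the others and meet only at $k=1$.

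For small $V_1$, their spectral subspace has an orthonormal basis that is smooth in $(k,V_1)$ and reduces to this pair at $V_1=0$ \cite{kato}. In this basis the off-diagonal element of the Hamiltonian is
\begin{equation}
-V_1\left[C_+(k)e^{2i\phi}+C_-(k)e^{-2i\phi}+O(V_1)\right],
\end{equation}
where $C_\pm>0$ are proportional to the coefficients of $e^{\pm2ix}$ in $e_{k-2}^*e_k$. The bracket is smooth and has positive real part, so its argument $\mu$ is smooth as well.

The lower eigenvector has the form $(\cos\alpha,e^{i\mu}\sin\alpha)$ with $0<\alpha<\pi/2$. Its connection does not involve $\partial_k\alpha$ and is therefore uniformly bounded. For $k<1$ it tends to zero as $V_1\to0$, because $\alpha\to0$. Its integral over $[0,1]$ thus vanishes in the limit.

To obtain a periodic gauge with $\psi_{-k}=\psi_k^*$, in which $X=\int_0^1A_k\,dk$, we must rephase the eigenvector so that it is real at $k=0$ and $k=1$. In the limit, no phase is needed at $k=0$. At $k=1$, where $e_{-1}=e_1^*$, the required factor is $e^{-i\mu/2}$. Therefore $X$ tends to
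\begin{equation}
X_0(V_2)=\tfrac12\arg\left[C_+(1)e^{2i\phi}+C_-(1)e^{-2i\phi}\right].
\label{shallow}
\end{equation}
This is smaller than $\phi$ for every $V_2>0$ and tends to $\phi$ as $V_2\to0$. In particular, it is not constant.

\section{Anomalous Bloch oscillations}
\label{sec:bloch}

Let the amplitudes $V_1>0$ and $V_2$ be arbitrary smooth functions of $s=t/t_B$, where $t_B=2/F$ is the Bloch period. The quasimomentum is $k=k_0+2s$. We call $x^N(t;k_0)$ and $x^A(t;k_0)$ the time integrals of $v_N$ and $v_A$ along this path. Consider a packet of finite width prepared in the lowest band, with quasimomentum distribution $W(k_0)$. For a fixed modulation profile and bounded $s$, the Schr\"odinger equation gives
\begin{equation}
\langle x\rangle_t-\langle x\rangle_0=\int W\,(x^N+x^A)\,dk_0+O(t_B^{-1}).
\label{schr}
\end{equation}

This is standard adiabatic theory \cite{thouless,rigorous}, and we recall the argument for completeness. In the accelerated gauge, each component evolves under $H_{k_0+2s}(s)$. Let $u$ be parallel transported along the path. Multiplied by the dynamical phase, $u+it_B^{-1}R\,du/ds$ solves the equation with an $O(t_B^{-2})$ residual. The propagator is bounded in the energy norm, uniformly in $t_B$. By Duhamel's formula, the exact state equals $u$ up to a phase and an error $O(t_B^{-1})$ in that norm.

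It follows that $\langle P\hat vP+Q\hat vQ\rangle=v_N+O(t_B^{-2})$. The rest of $\hat v$ equals $i[H_k,Y]$, with $Y=i(P\hat vR-R\hat vP)$. Its expectation value is $d\langle Y\rangle/dt-\langle dY/dt\rangle$. From $\langle u|Y|u\rangle=0$ and $Yu=iQ\partial_ku$, we get $\langle Y\rangle=O(t_B^{-1})$ and $\langle dY/dt\rangle=-v_A+O(t_B^{-2})$. Ehrenfest's theorem then gives Eq.~(\ref{schr}).

We can now combine the results of the previous sections. Here $\osc\dot V\le|\dot V_1|+|\dot V_2|$, so integration of Eq.~(\ref{flat}) gives
\begin{gather}
\big|x^A(t;k_0)-[X(t)-X(0)]\big|\le{\cal E}(t),\label{follow}\\
{\cal E}(t)=6\pi\int_0^t\Delta\,\tau^2\left(|\dot V_1|+|\dot V_2|\right)dt .
\end{gather}
Using Eq.~(\ref{quarter}), we reach the main result: \textit{for every parity-breaking phase, every amplitude modulation with $V_1>0$, and all $k_0$ and $t$,}
\begin{equation}
|x^A(t;k_0)|<\frac a4+{\cal E}(t).
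\label{main}
\end{equation}
\textit{The average of $x^A$ over $k_0$ equals $X(t)-X(0)$ and obeys this bound without ${\cal E}$.} For a packet prepared in a Wannier state, $W$ is uniform and $x^N$ averages to zero. The entire adiabatic displacement is then less than $a/4$.

The modulations of Ref.~\cite{pm} are
\begin{equation}
V_i(s)=V_i(0)\left[1+A_i\sin^2(\eta_i\pi s)\right],
\label{mod}
\end{equation}
with rational $\eta_i$. In this case $v_A$ is odd in $t$ and even in $k$. For $k_0=0$, $x^A$ is therefore even and periodic in time. The term ${\cal E}$ need only be accumulated over half of the common period.

We next show that the constant $a/4$ cannot be lowered. For $V_i=\Lambda\bar V_i(s)$, the term ${\cal E}$ is exponentially small in $\Lambda^{1/2}$. Equations (\ref{deep}) and (\ref{follow}) then give the whole trajectory,
\begin{equation}
x^A(t;k_0)=x_*(s)-x_*(0)+O(\Lambda^{-1/4}),
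\end{equation}
uniformly in $k_0$, with $x_*$ determined by Eq.~(\ref{xstar}). A sweep of $V_2/V_1$ between large values of opposite sign approaches $a/4$ at any parity-breaking $\theta$. If $V_2$ must remain positive, the supremum of the displacement in the deep limit is exactly
\begin{equation}
\phi=\tfrac12\left|\theta-\tfrac\pi2\right| .
\label{phi}
\end{equation}
This equals $a/5$ at $\theta=0.9\pi$ and tends to $a/4$ as $\theta\to\pi$. The constant is therefore optimal for positive amplitudes too. In deep lattices, the optimum found in Ref.~\cite{pm} moves to the edge of the parity-breaking interval.

The term ${\cal E}$ cannot be replaced by any constant, even within the family (\ref{mod}). Take $A_1=0$ and $\eta_2>1/2$, and follow the motion up to $s_1=1/(2\eta_2)$. By Eq.~(\ref{shallow}), we can choose $V_2(0)$ and $A_2$ so that
\[
d=\big|X_0(V_2(s_1))-X_0(V_2(0))\big|>0 .
\]
This number does not depend on $\eta_2$. As $V_1\to0$, the modulus of the $k_0$ average of $x^A$ tends to $d$.

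On the other hand, at $V_1=0$ parity and time reversal make $v_A$ vanish inside the zone, where the lowest level is simple. So $v_A\to0$ uniformly away from the zone edge. The paths that meet the edge come from a fraction $1/(2\eta_2)$ of the values of $k_0$. In the limit, any neighborhood of this set carries the entire average. Consequently
\begin{equation}
\liminf_{V_1\to0}\,\max_{k_0}|x^A(s_1t_B;k_0)|\ge2\eta_2d .
\label{giant}
\end{equation}
We may choose $\eta_2$ large, then $V_1$ small, then $W$ narrow, and finally $t_B$ large enough for Eq.~(\ref{schr}) to apply. \textit{A single amplitude ramp, timed with the Bragg reflection, can thus produce an anomalous displacement of arbitrarily many sites.}

Equation (\ref{flat}) also applies when $\theta$ is varied. Over any closed gapped cycle, $X$ changes by $a$ times the Chern number \cite{thouless}. The anomalous drift of any packet in the lowest band differs from this quantized value by at most $6a\oint\Delta\tau^2\osc\dot V\,dt$. This is an explicit error bound, in the continuum, for the near-quantization discussed in Ref.~\cite{ke}. It holds for every ratio of Bloch and modulation frequencies, including $F=0$.

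\section{Measuring the anomalous displacement}
\label{sec:meas}

The small amplitudes found in Ref.~\cite{pm} led its authors to propose a time-of-flight measurement. Equation (\ref{main}) shows that, as long as ${\cal E}\ll a$, no choice of amplitude modulation removes this limitation. A signal of many sites requires either a modulation of another kind, such as a pump cycle, or a regime like that of Eq.~(\ref{giant}).

In the latter regime the normal displacement is also large, but it can be subtracted exactly. The lattices with phases $\theta$ and $\pi-\theta$ are mirror images. They have the same bands and opposite $v_A$. With the same force, modulation and $W$, Eq.~(\ref{schr}) shows that the two displacements $\delta x$ satisfy
\begin{equation}
\tfrac12\left(\delta x_\theta-\delta x_{\pi-\theta}\right)=\int Wx^A\,dk_0+O(t_B^{-1}).
\end{equation}
Subtractions of this kind were proposed and used in Refs.~\cite{price,wimmer}. The cost of a large signal is a small gap, which demands a weak force and a narrow quasimomentum distribution.

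\section{Conclusions}
\label{sec:concl}

We have shown that amplitude modulation of a parity-breaking bichromatic lattice produces an anomalous displacement smaller than a quarter of a cell plus an explicit bandwidth term. The quarter cell is approached in deep lattices, where the trajectory follows from Eq.~(\ref{xstar}). In shallow lattices the displacement can be arbitrarily large. The two results behind the bound, Eqs.~(\ref{flat}) and (\ref{refl}), are not restricted to sinusoidal lattices.

Our analysis concerns noninteracting particles in the lowest band. The comparison with the Schr\"odinger equation holds for a fixed number of Bloch periods as $t_B\to\infty$. We have not optimized the constant in Eq.~(\ref{flat}). For $V_2>0$ at fixed $\theta$, we have shown that the range of $X$ has a length between $\phi$ and $a/4$. Whether the deep-lattice value (\ref{phi}) is also an upper bound at intermediate depths remains open.

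\end{document}
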